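# Nonsymmetric big and little $q$-Jacobi polynomials in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker and Forrester constructed orthogonal polynomials with nonsymmetric Macdonald leading terms for the Al-Salam–Carlitz weight, with $t=q^k$ and $k$ an integer. We extend their theorem to the full big and little $q$-Jacobi ($q$-Selberg) weights and to every real $k>0$. We obtain a Rodrigues recursion, difference equations, an explicit dual basis and a product formula for the pairing. We also determine exactly which of these weights make the basis orthogonal.

## 1. Known results and what is new

Let $0<q<1$, $t=q^k$ and $n\ge2$. Write $(z)_m=\prod_{j=0}^{m-1}(1-zq^j)$ and $(z,z')_m=(z)_m(z')_m$. For a positive integer $k$, consider the Askey–Evans $q$-Selberg measure on $[a,b]^n$:

$$
\prod_{i<j}\prod_{l=1-k}^{k}(x_i-q^lx_j)\ \prod_i\frac{(qx_i/a,\,qx_i/b)_\infty}{(cx_i,\,dx_i)_\infty}\,d_qx_i. \tag{1}
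$$

The best previous results known to me are the following.

* Baker and Forrester [1, Theorem 1.2 and its reformulation, Corollary 1.3] treat $c=d=0$ with $k$ an integer. They obtain an orthogonal basis of all polynomials, commuting eigenoperators, norms, and a Rodrigues formula coming from an algebra isomorphism. The Hermite and Laguerre analogues at $q=1$ are in [2]. The underlying algebra was later generalized in [3].
* Stokman [11, 12] treats general $c,d$ and real $k$, but only symmetric polynomials.
* Sahi [10] and Stokman [13] developed the nonsymmetric Koornwinder polynomials, which are biorthogonal Laurent polynomials. Their $q$-Jacobi limits have been studied in one variable, as vector-valued polynomials [7, 8].

To my knowledge, the following results are new.

1. **Theorem 1** handles the whole polynomial ring, all four parameters and all real $k>0$, and also the little $q$-Jacobi weight. The dual basis is obtained by applying an explicit product of $R$-matrices.
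2. **Theorem 2** shows that orthogonality, commuting eigenoperators and the isomorphism of [1] extend to $cd=0$, the big $q$-Laguerre weights. This is sharp: orthogonality fails whenever $cd\neq0$.
3. **Corollary 3** gives a biorthogonal system of all polynomials for Selberg's original weight.

The recursive method follows Knop [6], Sahi [9] and [1]. The shape of the dual basis was suggested by the type $C_n$ intertwiners of [10, 13]. The measure for non-integer $k$ is modelled on [11, 12]. The proofs use no results on Koornwinder polynomials.

## 2. Definitions and statements

### Hecke operators

On $\mathcal P=\mathbb R[x_1,\dots,x_n]$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and put

$$
T_i=1+\frac{x_i-t^{-1}x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad (\omega f)(x)=f(qx_n,x_1,\dots,x_{n-1}),
$$

$$
Y_1=T_1^{-1}\cdots T_{n-1}^{-1}\omega,\qquad Y_{i+1}=tT_iY_iT_i,\qquad R_i(z)=\frac{tT_i-zT_i^{-1}}{t-z}.
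$$

The facts in this subsection are standard [4, 6, 9]. The $T_i$ satisfy the braid relations, $T_i^{-1}=tT_i+1-t$ and $x_{i+1}=tT_ix_iT_i$. The $Y_i$ commute. Each $T_i$ commutes with $\sum_jY_j$, and with $x_j$ and $Y_j$ for $j\ne i,i+1$. The Yang–Baxter equation holds:

$$
R_i(v)R_{i+1}(vz)R_i(z)=R_{i+1}(z)R_i(vz)R_{i+1}(v).
$$

Let $*$ be the anti-automorphism of the Hecke algebra fixing each $T_i$. Put

$$
C=T_1\cdots T_{n-1},\qquad J=t^{n-1}CC^*.
$$

Let $w_0$ and $w_0'$ be the longest elements of $S_n$ and $S_{n-1}$. Then $T_{w_0}=CT_{w_0'}$ and $T_{w_0}T_i=T_{n-i}T_{w_0}$.

For $\eta\in\mathbb Z_{\ge0}^n$, with pairs ordered lexicographically, put

$$
r_i=\#\{j:(\eta_j,j)<(\eta_i,i)\},\qquad y_i=q^{\eta_i}t^{r_i},\qquad \eta'=(\eta_n+1,\eta_1,\dots,\eta_{n-1}).
$$

The moves $\eta\mapsto\eta'$ and $\eta\mapsto s_i\eta$ (for $\eta_i\ne\eta_{i+1}$) reach every $\eta$ from $0$. They carry the ranks $r_i$ along with the entries.

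The nonsymmetric Macdonald polynomials $E_\eta$ form a homogeneous basis of $\mathcal P$ with $Y_iE_\eta=y_iE_\eta$. Normalized by $E_\eta(1,t,\dots,t^{n-1})=1$, they satisfy

$$
E_0=1,\qquad E_{\eta'}=x_1CE_\eta,\qquad E_{s_i\eta}=R_i(y_{i+1}/y_i)E_\eta\quad(\eta_i\ne\eta_{i+1}). \tag{2}
$$

If $\eta_i=\eta_{i+1}$, then $T_iE_\eta=E_\eta$. Up to scalars and reversal of the index, these are the leading terms in [1, Corollary 1.3].

### The weights

**Big case.** Let $a<0<b$. Let $c,d\in(1/a,1/b)$, or $d=\bar c\notin\mathbb R$. Put

$$
w(x)=\frac{(qx/a,qx/b)_\infty}{(cx,dx)_\infty},\qquad \sigma=ab(c+d),\qquad \kappa=abcd/q.
$$

**Little case.** Let $a=0$, $b=1$, $\alpha>0$ and $c<1$. Put

$$
w(x)=x^{\alpha-1}\frac{(qx)_\infty}{(cx)_\infty},\qquad \sigma=q^\alpha,\qquad \kappa=q^{\alpha-1}c.
$$

In both cases $q\kappa<1$, and $A(qx)w(qx)=B(qx)w(x)$ with

$$
A(x)=(x-a)(x-b),\qquad B(x)=ab-q^{-1}\sigma x+q^{-1}\kappa x^2.
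$$

Section 3 defines the associated positive inner product for every real $k>0$, with $\langle1,1\rangle=1$. In the big case with $k$ an integer, it is the normalized measure (1).

Let **$P_\eta$ be the unique polynomial of the form $E_\eta+(\text{lower degree})$ that is orthogonal to all polynomials of degree less than $|\eta|$.**

We assume throughout that

$$
\kappa q^it^j\ne1\qquad(i,j\in\mathbb Z_{\ge0}). \tag{3}
$$

This is automatic for $\kappa<1$ and excludes only finitely many values of $\kappa$. At those values, $P_\eta$ and its dual basis are obtained by continuity.

### Results

In operator formulas we write $x=x_1$ and $Y=Y_1$, and one-variable polynomials are evaluated at $x_1$. For a polynomial $p$ with $p(0)=ab$, define

$$
K_p=x^{-1}(p-AY^{-1}).
$$

Define also

$$
H=H_1=1+\kappa J-x^{-1}(A-YB)\,x^{-1}(1-Y^{-1}),\qquad H_{i+1}=t^{-1}T_i^{-1}H_iT_i^{-1},
$$

$$
\Theta(u)=(a-\sigma u+qb\kappa u^2)(b-\sigma u+qa\kappa u^2),
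$$

$$
F(u)=-\frac{t^{1-n}u(1-qu)(1-\kappa u)\,\Theta(u)}{(1-\kappa u^2)(1-q\kappa u^2)^2(1-q^2\kappa u^2)}.
$$

In the big case $\Theta=ab(1-acu)(1-adu)(1-bcu)(1-bdu)$. In the little case $\Theta=-q^\alpha u(1-cu)(1-q^\alpha u)$. Thus $\Theta<0$ on $(0,1]$.

**Theorem 1.**

(a) *(Difference equations.)*

$$
(H-\kappa y_1J)P_\eta=y_1^{-1}P_\eta,\qquad \sum_iH_iP_\eta=\sum_i(y_i^{-1}+\kappa y_i)P_\eta .
$$

(b) *(Rodrigues recursion.)* If $\eta_i\ne\eta_{i+1}$, then $P_{s_i\eta}=R_i(y_{i+1}/y_i)P_\eta$. With $u=y_n$,

$$
P_{\eta'}=-\gamma^{-1}K_p\Lambda P_\eta,
$$

where

$$
\Lambda=R_1(\kappa uy_1)^{-1}\cdots R_{n-1}(\kappa uy_{n-1})^{-1},\qquad
\gamma=\frac{1-\kappa u^2}{u}\prod_{i<n}\frac{t(1-\kappa uy_i)}{1-t\kappa uy_i},
$$

$$
p=\kappa ux^2+p_1x+ab,\qquad p_1=-u\,\frac{\sigma(1-\kappa u)+(a+b)\kappa(1-qu)}{1-q\kappa u^2}.
$$

(c) *(Dual basis.)* Define

$$
Q_\eta=\Big(\prod_{i<j}R_{j-i}(\kappa y_iy_j)^{-1}\Big)T_{w_0}P_\eta,
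$$

with the factors written from left to right in lexicographic order of $(i,j)$. Then

$$
\langle Q_\eta,P_\nu\rangle=N_\eta\,\delta_{\eta\nu}.
$$

Here, with $\ell_{ij}=\eta_i-\eta_j-1$ for $i<j$ and $\ell_{ij}=\eta_i-\eta_j$ for $i>j$,

$$
N_\eta=\prod_{i=1}^n\prod_{l=0}^{\eta_i-1}F(q^lt^{r_i})
\prod_{r_i>r_j}t^{\ell_{ij}}\frac{(qt^{r_i-r_j-1})_{\ell_{ij}}}{(qt^{r_i-r_j+1})_{\ell_{ij}}}\,
\frac{(\kappa t^{r_i+r_j+1},\,q\kappa t^{r_i+r_j-1})_{\eta_i+\eta_j}}{(\kappa t^{r_i+r_j},\,q\kappa t^{r_i+r_j})_{\eta_i+\eta_j}}. \tag{4}
$$

**Theorem 2.** The $P_\eta$ are mutually orthogonal if and only if $\kappa=0$. In that case

$$
\langle P_\eta,P_\eta\rangle=N_\eta,\qquad H_iP_\eta=y_i^{-1}P_\eta\quad(1\le i\le n).
$$

Still for $\kappa=0$, let $K_{ab}$ be $K_p$ for the constant polynomial $p=ab$, and put

$$
X_1=(\sigma-K_{ab}J^{-1}H)J^{-1},\qquad X_{i+1}=tT_iX_iT_i.
$$

Then $T_i\mapsto T_i$, $Y_i^{-1}\mapsto H_i$, $x_i\mapsto X_i$ is an isomorphism between the algebras generated by these operators. In particular the $X_i$ commute. Moreover,

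$$
P_\eta=\theta_\eta^2\,E_\eta(X_1,\dots,X_n)\cdot1,\qquad \theta_\eta=\prod_iq^{\binom{\eta_i}2}t^{r_i\eta_i}.
$$

The weight of [1] is the case $\kappa=\sigma=0$ with $k$ an integer.

**Corollary 3.** Let $\alpha,\beta,k>0$ and $\tau=\alpha+\beta-1>0$. Give $[0,1]^n$ the probability density proportional to

$$
\prod_ix_i^{\alpha-1}(1-x_i)^{\beta-1}\prod_{i<j}|x_i-x_j|^{2k}.
$$

Define $P_\eta$ as above, with the nonsymmetric Jack polynomial $\lim_{q\to1}E_\eta$ as leading term. Put $v_{ij}=\tau+k(r_i+r_j)$ and $u_{ij}=v_{ij}+\eta_i+\eta_j$. With the same ordering of factors, put

$$
Q_\eta=\Big(\prod_{i<j}\frac{u_{ij}s_{j-i}+k}{u_{ij}+k}\Big)w_0P_\eta .
$$

Then, with $[z]_m=z(z+1)\cdots(z+m-1)$,

$$
\langle Q_\eta,P_\nu\rangle=\delta_{\eta\nu}\prod_i\prod_{l=0}^{\eta_i-1}F_1(l+kr_i)
\prod_{r_i>r_j}\frac{[1+k(r_i-r_j-1)]_{\ell_{ij}}}{[1+k(r_i-r_j+1)]_{\ell_{ij}}}
\frac{[v_{ij}+k]_{\eta_i+\eta_j}[v_{ij}+1-k]_{\eta_i+\eta_j}}{[v_{ij}]_{\eta_i+\eta_j}[v_{ij}+1]_{\eta_i+\eta_j}},
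$$

where

$$
F_1(u)=\frac{(u+1)(u+\tau)(u+\alpha)(u+\beta)}{(2u+\tau)(2u+\tau+1)^2(2u+\tau+2)}.
$$

## 3. The inner product

Take labels $(\epsilon_i,m_i)$ for $1\le i\le n$, with $\epsilon_i\in\{a,b\}\setminus\{0\}$ and $m_i\in\mathbb Z_{\ge0}$. They determine a point $\mathbf x$ with coordinates

$$
x_i=\epsilon_iq^{m_i}t^{\rho_i},\qquad \rho_i=\#\{j:\epsilon_j=\epsilon_i,\ (m_j,j)<(m_i,i)\}.
$$

Let $\Omega$ be the set of these points. Each point determines its labels.

Write $u\succ v$ if either $u>0>v$, or $uv>0$ and $|u|>|v|$. For $u\succ v$ put

$$
\Delta(u,v)=|u|^{2k}\frac{(qv/(tu))_\infty}{(qtv/u)_\infty},\qquad
\Delta(v,u)=t|u|^{2k}\frac{(v/(tu))_\infty}{(tv/u)_\infty}=\frac{tu-v}{u-tv}\Delta(u,v). \tag{5}
$$

The function

$$
\psi(z)=t^{-1}z^{-2k}\frac{(-qz/t,\,-t/z)_\infty}{(-qtz,\,-1/(tz))_\infty}\qquad(z>0)
$$

is positive and continuous, and satisfies $\psi(qz)=\psi(z)$. For $u>0>v$, formula (5) can be rewritten as

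$$
\Delta(v,u)=\psi(|v|/u)\,|v|^{2k}\frac{(qu/(tv))_\infty}{(qtu/v)_\infty}. \tag{6}
$$

In the big case choose positive constants $\mu_0,\dots,\mu_n$ with

$$
\mu_r=\mu_{r+1}\prod_{j=0}^{n-2-r}\psi(|a|t^{j-r}/b). \tag{7}
$$

In the little case only $\mu_n$ is needed. For $\mathbf x\in\Omega$ with $r$ positive coordinates, set

$$
W(\mathbf x)=\mu_r\prod_i|x_i|w(x_i)\prod_{i<j}\Delta(x_i,x_j),\qquad
\langle f,g\rangle=\sum_{\mathbf x\in\Omega}W(\mathbf x)f(\mathbf x)g(\mathbf x).
$$

If $u\succ v$ are coordinates of the same sign, then $v/u\le t$, and $v/u\le qt$ when $v$ precedes $u$. Hence $W>0$. By (5) and (6) the factors $\Delta$ are bounded, so the sum converges. The set $\Omega$ is Zariski dense, so the form is positive definite. We scale the $\mu_r$ to make $\langle1,1\rangle=1$.

For integer $k$ we have $\psi=1$ and $\Delta(u,v)=\prod_{l=1-k}^k(u-q^lv)$. The set $\Omega$ is then exactly the part of the Jackson lattice where $\prod_{i<j}\Delta(x_i,x_j)\ne0$. So we recover (1).

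We need two operator facts. Put $Z=JY=t^{n-1}C\omega$. From $Y_n=t^{n-1}\omega C$ and $x_n=t^{n-1}C^*xC$ we obtain

$$
Z=CY_nC^{-1},\qquad Yx=qxZ. \tag{8}
$$

Also, $T_i^{-1}f$ and $s_if$ agree on $x_i=0$. Applying this for $i=1,\dots,n-1$ gives $Yf\equiv f\pmod{x}$. Therefore $K_p$, $x^{-1}(p-YB)$ and $H$ preserve $\mathcal P$.

**Proposition 4.** Each $T_i$ is symmetric for $\langle\,,\rangle$. The adjoint of $K_p$ is $K_p^*=x^{-1}(p-YB)$.

*Proof.* Let $\langle\,,\rangle_M$ be the finite sum over points with all $m_i\le M$. It is defined on Laurent polynomials.

If labels $i$ and $i+1$ coincide, then $x_{i+1}=tx_i$, and the coefficient of $s_i-1$ in $T_i$ vanishes. Otherwise $s_i\mathbf x$ is the point with these labels exchanged. By (5), the exchange preserves $W(\mathbf x)(tx_i-x_{i+1})/(x_i-x_{i+1})$. Thus $T_i$ is symmetric for every $\langle\,,\rangle_M$.

The map $\mathbf x\mapsto\mathbf x'=(qx_n,x_1,\dots,x_{n-1})$ moves the last label to the front and increases its $m$ by one. It is a bijection from $\Omega$ onto $\{m_1\ge1\}$ and preserves the order $\succ$ among the coordinates. By (5), $\Delta(qx_n,x_j)=t\Delta(x_j,x_n)$. Hence

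$$
W(\mathbf x')\frac{A(x_1')}{x_1'}=t^{n-1}W(\mathbf x)\frac{B(qx_n)}{x_n}. \tag{9}
$$

On $\{m_1=0\}$ we have $A(x_1)=0$.

Since $K_p-K_A$ is multiplication by a polynomial, it suffices to treat $p=A$. Let $f,g\in\mathcal P$ and $h=C^*f$. We have $Y^{-1}f=\omega^{-1}h$ and $x^{-1}YB=t^{n-1}Cx_n^{-1}B(qx_n)\omega$. Using (9),

$$
\begin{aligned}
&\langle K_Af,g\rangle_M-\langle f,x^{-1}(A-YB)g\rangle_M\\
&\qquad=t^{n-1}\langle h,x_n^{-1}B(qx_n)\omega g\rangle_M-\langle x^{-1}A\omega^{-1}h,g\rangle_M\\
&\qquad=t^{n-1}\sum_{m_n=M,\ m_i\le M}W(\mathbf x)\frac{B(qx_n)}{x_n}h(\mathbf x)g(\mathbf x').
\end{aligned}
$$

In the little case this is $O(q^{\alpha M})$.

In the big case the summand is $O(q^{m_1+\dots+m_{n-1}})$, uniformly in $M$. Fix the first $n-1$ labels, with $r$ of the $\epsilon_i$ positive. Then $x_1,\dots,x_{n-1}$ are independent of $\epsilon_n$ and $M$. As $M\to\infty$, formulas (5) and (6) give $\Delta(x_j,x_n)\to|x_j|^{2k}$, with an extra factor $\psi(|a|t^{\rho_j-r}/b)$ when $x_j<0<x_n$. Relation (7) compensates for these factors. Since $|x_n|/x_n=\pm1$, the terms with $\epsilon_n=a$ and $\epsilon_n=b$ have opposite limits. The sum tends to zero by dominated convergence. ∎

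## 4. Two Hecke algebra lemmas

For a linear functional $e$ on $\mathcal P$ and an operator $S$, we write $eS$ for $e\circ S$.

**Lemma 5.** Let $z=\xi y$. If $Y_iv=yv$, then

$$
(Y_i^{-1}-\xi)R_i(z)^{-1}v=\frac{t(1-z)}{1-tz}\,T_i(Y_{i+1}^{-1}-\xi)v. \tag{10}
$$

If $eY_{i+1}=ye$, then

$$
eR_i(z)(1-\xi Y_{i+1})=\frac{1-z}{1-z/t}\,e(1-\xi Y_i)T_i. \tag{11}
$$

*Proof.* The quadratic relation gives

$$
(1-tz)R_i(z)^{-1}=(1-z)T_i^{-1}+z(1-t),\qquad (t-z)R_i(z)=(1-z)tT_i-z(1-t).
$$

Together with $Y_{i+1}=tT_iY_iT_i$, it also gives

$$
\begin{aligned}
(Y_i^{-1}-\xi)T_i^{-1}&=tT_i(Y_{i+1}^{-1}-\xi)-(1-t)\xi,\\
tT_i(1-\xi Y_{i+1})&=t(1-\xi Y_i)T_i+(1-t)\xi Y_{i+1}.
\end{aligned}
$$

Substitute these in the left sides. The remaining multiples of $(1-t)v$ and $(1-t)e$ have coefficients $-\xi(1-z)+z(y^{-1}-\xi)$ and $(1-z)\xi y-z(1-\xi y)$. Both are zero. ∎

Define, again in lexicographic order,

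$$
\Gamma_n(y)=\prod_{i<j}R_{j-i}(\kappa y_iy_j),\qquad G_n(y)=\Gamma_n(y)T_{w_0}^{-1}.
$$

For the spectral vector $y$ of any $\eta$, all factors exist and are invertible by (3), since $r_i+r_j\ge1$. If $\kappa=0$, then $G_n=1$.

**Lemma 6.**

$$
G_n(y)=R_1(\kappa y_1y_2)\cdots R_{n-1}(\kappa y_1y_n)\,G_{n-1}(y_2,\dots,y_n)\,C^{-1}, \tag{12}
$$

$$
G_n(y)=G_{n-1}(y_1,\dots,y_{n-1})\,C^{-1}R_1(\kappa y_1y_n)\cdots R_{n-1}(\kappa y_{n-1}y_n), \tag{13}
$$

$$
G_n(y)R_i(z)=R_i(z)G_n(s_iy),\qquad z=y_{i+1}/y_i. \tag{14}
$$

*Proof.* We have two factorizations:

$$
\begin{aligned}
\Gamma_n(y)&=R_1(\kappa y_1y_2)\cdots R_{n-1}(\kappa y_1y_n)\,\Gamma_{n-1}(y_2,\dots,y_n)\\
&=\Gamma_{n-1}(y_1,\dots,y_{n-1})\,R_{n-1}(\kappa y_1y_n)\cdots R_1(\kappa y_{n-1}y_n).
\end{aligned}
$$

The first is the definition. The second holds because the factor $(i,n)$ commutes with every factor $(i',j')$ with $i<i'<j'<n$. The two properties of $T_{w_0}$ in Section 2 now give (12) and (13).

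Equation (14) is equivalent to $\Gamma_n(y)R_{n-i}(z)=R_i(z)\Gamma_n(s_iy)$. This is clear for $n=2$, and we use induction on $n$.

If $i\ge2$, use the first factorization. By induction, $R_{n-i}(z)$ passes through $\Gamma_{n-1}$ and becomes $R_{i-1}(z)$. Then apply

$$
R_{i-1}(\kappa y_1y_i)R_i(\kappa y_1y_{i+1})R_{i-1}(z)=R_i(z)R_{i-1}(\kappa y_1y_{i+1})R_i(\kappa y_1y_i).
$$

If $i=1$, use the second factorization. First apply

$$
R_{n-1}(\kappa y_1y_n)R_{n-2}(\kappa y_2y_n)R_{n-1}(z)=R_{n-2}(z)R_{n-1}(\kappa y_2y_n)R_{n-2}(\kappa y_1y_n).
$$

Then pass $R_{n-2}(z)$ through $\Gamma_{n-1}$ by induction. ∎

## 5. Proof of Theorem 1

Let $\mathcal V_m$ be the space of polynomials of degree at most $m$ that are orthogonal to all polynomials of lower degree than $m$. Define the linear bijection $U$ by $UE_\eta=P_\eta$.

A symmetric operator $S$ that does not raise degree preserves each $\mathcal V_m$. Hence $SU=US_0$, where $S_0$ is its degree-preserving part. In particular $T_iU=UT_i$. With (2), this proves the first assertion of (b).

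If $p$ has degree at most two and $x^2$-coefficient $p_2$, then $K_p$ and $K_p^*$ raise degree by at most one. By (8), their parts of degree $+1$ are respectively

$$
x(p_2-Y^{-1})\qquad\text{and}\qquad(p_2-\kappa Z)x. \tag{15}
$$

### Step 1: the difference equations

Put $D=x^{-1}(1-Y^{-1})$, so that $K_A=AD$ and $H=1+\kappa J-K_A^*D$. Since $\langle K_A^*Df,g\rangle=\langle Df,ADg\rangle$, the operator $H$ is symmetric. By (15), its degree-preserving part is

$$
1+\kappa J-(1-\kappa Z)(1-Y^{-1})=Y^{-1}+\kappa Z.
$$

So the symmetric operator $\mathcal H(v)=H-v^{-1}-\kappa vJ$ satisfies

$$
\mathcal H(v)U=U(1-\kappa vZ)(Y^{-1}-v^{-1}). \tag{16}
$$

In particular $\mathcal H(y_1)P_\eta=0$.

By (8), $Z=T_{w_0}Y_nT_{w_0}^{-1}$. Induction on $i$ gives

$$
H_iU=U\big(Y_i^{-1}+\kappa T_{w_0}Y_{n+1-i}T_{w_0}^{-1}\big). \tag{17}
$$

Summing over $i$ completes the proof of (a).

### Step 2: a factorization

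Fix $\eta$, and let $u=y_n$ and $p$ be as in (b). Put

$$
\tilde p=\frac{x^2}{qu}+\tilde p_1x+ab,\qquad
\tilde p_1=-\frac{(a+b)(1-\kappa u)+q^{-1}\sigma(1-qu)}{1-q\kappa u^2}.
$$

Then

$$
p_1+\tilde p_1=-(a+b)-\frac\sigma q,\qquad \frac{p_1}{qu}+\kappa u\tilde p_1=-\frac{\sigma+(a+b)\kappa}{q}. \tag{18}
$$

It follows that $p\tilde p=AB+\chi x^2$ for a constant $\chi$. At $x=b$,

$$
\frac{p(b)}b=\frac{(1-\kappa u)(a-\sigma u+qb\kappa u^2)}{1-q\kappa u^2},\qquad
\frac{\tilde p(b)}b=\frac{(1-qu)(b-\sigma u+qa\kappa u^2)}{qu(1-q\kappa u^2)}.
$$

Therefore

$$
\chi=\frac{(1-qu)(1-\kappa u)\Theta(u)}{qu(1-q\kappa u^2)^2}\ne0.
$$

By (8), $qxJ=YxY^{-1}$. Using this and then the first identity of (18), we find

$$
\begin{aligned}
x\mathcal H(qu)&=\Big(1-\frac1{qu}\Big)x+\Big(\frac\kappa q-\kappa u\Big)YxY^{-1}-(A-YB)x^{-1}(1-Y^{-1})\\
&=-K_{\tilde p}+Yx^{-1}(B-pY^{-1}).
\end{aligned}
$$

Multiply on the left by $x^{-1}AY^{-1}$, working on Laurent polynomials, and substitute $AB=p\tilde p-\chi x^2$. The result is

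$$
K_pK_{\tilde p}=\chi+x^{-1}AY^{-1}x\,\mathcal H(qu). \tag{19}
$$

### Step 3: the Rodrigues recursion

Let $m=|\eta|$ and $g=K_{\tilde p}P_{\eta'}$. The spectral vector of $\eta'$ is $y'=(qu,y_1,\dots,y_{n-1})$. So (a) and (19) give

$$
K_pg=\chi P_{\eta'}.
$$

The top part $x(\kappa u-Y^{-1})$ of $K_p$ is injective by (3). Hence $\deg g=m$. Since $K_{\tilde p}^*$ raises degree by at most one, $g$ is orthogonal to all polynomials of degree less than $m$. Thus $g=Ug_0$, where $g_0$ is its top homogeneous part.

Comparing top parts and using (2) gives $(\kappa u-Y^{-1})g_0=\chi CE_\eta$. On the other hand, apply (10) for $i=1,\dots,n-1$ with $\xi=\kappa u$. This is legitimate because $Y_i$ commutes with $T_j$ for $j>i$. We obtain

$$
(Y^{-1}-\kappa u)\Lambda E_\eta=\gamma\,CE_\eta.
$$

Consequently

$$
K_{\tilde p}P_{\eta'}=-\chi\gamma^{-1}\Lambda P_\eta. \tag{20}
$$

Applying $K_p$ and dividing by $\chi$ proves (b).

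### Step 4: the Gram matrix

Let $e_\eta(f)$ be the coefficient of $E_\eta$ in $f$, and let $\phi_\eta(f)=\langle P_\eta,Uf\rangle$. We shall prove

$$
\phi_\eta=N_\eta\,e_\eta G_n(y). \tag{21}
$$

This implies (c). Indeed $Q_\eta=(G_n(y)^*)^{-1}P_\eta$, so

$$
\langle Q_\eta,P_\nu\rangle=\phi_\eta\big(G_n(y)^{-1}E_\nu\big)=N_\eta\delta_{\eta\nu}.
$$

First we record how the product (4) changes under the two moves. Exchanging adjacent entries $\eta_i>\eta_{i+1}$ increases the $\ell$ of that pair by one and changes nothing else. This, or its inverse, gives

$$
\frac{N_{s_i\eta}}{N_\eta}=\frac{1-tz}{t-z},\qquad z=y_{i+1}/y_i,\quad\eta_i\ne\eta_{i+1}. \tag{22}
$$

The move $\eta\mapsto\eta'$ preserves the $\ell$ of every pair. Therefore

$$
\frac{N_{\eta'}}{N_\eta}=F(u)\prod_{i<n}\frac{(1-t\kappa uy_i)(1-q\kappa uy_i/t)}{(1-\kappa uy_i)(1-q\kappa uy_i)}=-\frac{qu\chi}{\gamma\tilde\gamma}, \tag{23}
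$$

where

$$
\tilde\gamma=(1-q^2\kappa u^2)\prod_{i<n}\frac{1-q\kappa uy_i}{1-q\kappa uy_i/t}.
$$

Equation (21) holds for $\eta=0$, because each $R_i$ fixes $1$. Assume it holds for $\eta$.

*The exchange move.* The operator $R=R_i(z)$ satisfies

$$
(R-1)\Big(R+\frac{1-tz}{t-z}\Big)=0.
$$

It preserves the span of $E_\nu$ and $E_{s_i\nu}$ for each $\nu$, and $RE_\eta=E_{s_i\eta}$. Hence $e_\eta R=\frac{1-tz}{t-z}e_{s_i\eta}$. By (14) and (22),

$$
\phi_{s_i\eta}=\phi_\eta R=N_\eta e_\eta R\,G_n(s_iy)=N_{s_i\eta}e_{s_i\eta}G_n(s_iy).
$$

*The raising move.* Put $\xi=q\kappa u$ and $G'=G_{n-1}(y_1,\dots,y_{n-1})$. Pair (20) with homogeneous polynomials of degree $m$. Using (15), then the induction hypothesis and (13), we get

$$
\phi_{\eta'}(1-\xi Z)x=-qu\chi\gamma^{-1}\phi_\eta\Lambda^*=-qu\chi\gamma^{-1}N_\eta\,e_\eta G'C^{-1}. \tag{24}
$$

In other degrees all these functionals vanish.

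Now let $\tilde\phi=e_{\eta'}G_n(y')$. The element $G'$ commutes with $Y_n$. Use (12) and (8), and then (11) for $i=n-1,\dots,1$:

$$
\begin{aligned}
\tilde\phi(1-\xi Z)&=e_{\eta'}R_1(\xi y_1)\cdots R_{n-1}(\xi y_{n-1})(1-\xi Y_n)G'C^{-1}\\
&=\tilde\gamma\,e_{\eta'}CG'C^{-1}.
\end{aligned} \tag{25}
$$

The element $CG'C^{-1}$ lies in the algebra generated by $T_2,\dots,T_{n-1}$, so it commutes with $x$ and $Y$. Also $e_{\eta'}xC=e_\eta$ by (2). Therefore

$$
\tilde\phi(1-\xi Z)x=\tilde\gamma\,e_\eta G'C^{-1}.
$$

By (23) and (24), the functional

$$
\lambda=(\phi_{\eta'}-N_{\eta'}\tilde\phi)(1-\xi Z)
$$

vanishes on $x\mathcal P$. By (2), it thus vanishes on every $E_\nu$ with $\nu_1\ge1$.

It remains to treat $\nu_1=0$. The operator $\mathcal H(qu)$ is symmetric and kills $P_{\eta'}$, so (16) gives

$$
\phi_{\eta'}(1-\xi Z)\big(Y^{-1}-(qu)^{-1}\big)=0.
$$

By (25), the same holds for $\tilde\phi$. Hence $\lambda Y=qu\,\lambda$. If $\nu_1=0$, then $YE_\nu=E_\nu$. Since $qu\ne1$, we get $\lambda(E_\nu)=0$.

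Thus $\lambda=0$. By (8) and (3), $1-\xi Z$ is invertible. So $\phi_{\eta'}=N_{\eta'}\tilde\phi$, which completes the induction. ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Let $\kappa=0$. Then $G_n=1$, so $Q_\eta=P_\eta$. Theorem 1(c) gives orthogonality and the norms, and (17) gives the eigenvalue equations.

In Theorem 1(b) we now have $K_p=K_{ab}-\sigma u$, $\Lambda=(C^*)^{-1}$ and $\gamma=t^{n-1}/u$. Therefore

$$
P_{\eta'}=u(\sigma u-K_{ab})J^{-1}CP_\eta.
$$

Since $HJ^{-1}U=UZ^{-1}$, equation (8) gives $HJ^{-1}CP_\eta=u^{-1}CP_\eta$. It follows that $X_1CP_\eta=u^{-2}P_{\eta'}$.

Define a linear bijection $V$ by $VE_\eta=\theta_\eta^{-2}P_\eta$. Because $\theta_{s_i\eta}=\theta_\eta$, it commutes with every $T_i$. Because $\theta_{\eta'}=u\theta_\eta$, we have $VxCE_\eta=X_1VCE_\eta$ for all $\eta$, so $Vx=X_1V$. Conjugation by $V$ therefore sends $T_i,Y_i^{-1},x_i$ to $T_i,H_i,X_i$. This is the required isomorphism. As $V1=1$, it gives $E_\eta(X)\cdot1=\theta_\eta^{-2}P_\eta$.

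Conversely, suppose that $\kappa\ne0$ and that the $P_\eta$ are orthogonal. Then $\mathcal Y=UYU^{-1}$ is symmetric. Since $H=\mathcal Y^{-1}+\kappa J\mathcal Y$, the product $J\mathcal Y$ is symmetric too. Hence $J$ commutes with $\mathcal Y$, and so $Z=JY$ commutes with $Y$.

Among linear forms, $x_1=E_{(1,0,\dots,0)}$ spans the eigenspace of $Y$ with eigenvalue $qt^{n-1}$. So $Z(x_1)$ must be a multiple of $x_1$. But $Z(x_1)=qt^{n-1}C(x_n)$ contains $x_n$ with coefficient $qt^{n-1}(1-t^{-1})\neq0$. This is a contradiction. ∎

When $\sigma=0$, the same proof works with the first-order operator $X_1=-K_{ab}J^{-1}$ and with $\theta_\eta$ in place of $\theta_\eta^2$. This gives a Rodrigues formula of the form found in [1].

**Proof of Corollary 3.** First let $\alpha,\beta,k$ be positive integers. Take the little case with $c=q^\beta$, so that $\kappa=q^\tau$. The inner product is then a Jackson integral against a polynomial. As $q\to1$, its normalized moments tend to the Selberg moments. The limiting form is positive definite, so the $P_\eta$ converge. Moreover,

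$$
T_i\to s_i,\qquad R_i(q^u)^{-1}\to\frac{us_i+k}{u+k},\qquad F(q^u)\to F_1(u).
$$

Theorem 1(c) gives the stated identity for these parameters.

By Kadell's theorem [5], the normalized Selberg integral of a Jack polynomial is a rational function of $\alpha,\beta,k$. After symmetrization, the same is true of every moment. By (2), the coefficients of $\lim_{q\to1}E_\eta$ are rational in $k$. For fixed $\eta$ and $\nu$, both sides of the identity are therefore rational in $\alpha,\beta,k$. They agree at all positive integers, so they agree identically. ∎
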